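# Semidistributive lattices: finite embeddability, the word problem, and maximal sublattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite partial sublattice of a semidistributive lattice embeds in a finite semidistributive lattice. Hence the quasivariety of semidistributive lattices is generated by its finite members, and its word problem is decidable. The finite lattice can be chosen of doubly exponential size, and this size is sometimes necessary. The uniform word problem is EXPTIME-complete, although it is coNP-complete for either semidistributive law alone. We also answer a 1997 question of Adams, Freese, Nation and Schmid: the complement of a maximal sublattice of a finite semidistributive lattice need not be an interval.

## 1. Introduction

A lattice is *semidistributive* if it satisfies both laws

$$
\begin{aligned}
(\mathrm{SD}_\vee)\qquad & x\vee y=x\vee z\ \Longrightarrow\ x\vee y=x\vee(y\wedge z),\\
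(\mathrm{SD}_\wedge)\qquad & x\wedge y=x\wedge z\ \Longrightarrow\ x\wedge y=x\wedge(y\vee z).
\end{aligned}
$$

These laws go back to Jónsson [10]. They hold in free lattices, weak orders of finite Coxeter groups, and lattices of torsion classes (see [15]). Write **SD** for the quasivariety they define.

The *uniform word problem* for a class of lattices asks whether a given finite set of equations implies another equation throughout the class. Equivalently, it asks whether a given quasi-identity is valid in the class.

### Previous results

**Finite models and word problems.**

- A universal sentence that fails in a lattice fails in a finite lattice (McKinsey [12]). The uniform word problem for all lattices is solvable in polynomial time (see Cosmadakis [6]).
- For modular lattices the word problem is undecidable (Hutchinson [9], Lipshitz [11]).
- The quasivariety defined by $\mathrm{SD}_\vee$ alone is generated by its finite members (see Adaricheva, Gorbunov and Tumanov [2, §1]). The same follows for $\mathrm{SD}_\wedge$ by duality.
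- The universal theory of infinite free lattices is decidable (Nation and Paolini [13]).

The one-sided theorem provides a finite countermodel satisfying either law, but not one satisfying both. To my knowledge, it has remained open whether **SD** is generated by its finite members and whether its word problem is decidable.

**Maximal sublattices.** A finite lattice is *bounded* if it is a bounded homomorphic image of a free lattice. Such lattices are semidistributive. Adams, Freese, Nation and Schmid proved that in a finite bounded lattice, the complement of every maximal sublattice is an interval [1, Theorem 7]. They asked whether this extends to finite semidistributive lattices [1, p. 116]. Adaricheva, Mata, Silberger and Zamojska-Dzienio [3] recently conjectured that it does. They proved this when some element of the complement is comparable to all the others.

### New results

**Theorem A.** *Let $L$ be a semidistributive lattice and let $X\subseteq L$ have $n$ elements. There are a semidistributive lattice $K$ with $|K|\le 2^{3^n}$ and a map $h:X\to K$ such that, for all $x\in X$ and all nonempty $A\subseteq X$,*

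$$
x\le\bigvee A\iff h(x)\le\bigvee h(A),\qquad 
\bigwedge A\le x\iff \bigwedge h(A)\le h(x). \tag{1}
$$

*Consequently, **SD** and its finite members satisfy the same universal sentences, and **SD** is generated as a quasivariety by its finite members. Every lattice finitely presented in **SD** is residually finite.*

**Theorem B.** *The uniform word problem and the universal theory of **SD** are EXPTIME-complete. The same holds for the class of finite semidistributive lattices. For either law alone, the uniform word problem is coNP-complete.*

By the time hierarchy theorem, the uniform word problem for **SD** therefore has no polynomial-time algorithm, unconditionally.

**Theorem C.** *For every $m\ge1$ there is an instance of Theorem A with $n\le 12m+19$ for which every semidistributive $K$ admitting a map that satisfies (1) has at least $2^{2^{m-1}}-1$ elements.*

**Theorem D.** *Some finite semidistributive lattice has a maximal sublattice whose complement has no least element and is not order-convex.*

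*Moreover, let $\mathcal K$ be any class of finite lattices closed under sublattices and finite direct products. The complements of maximal sublattices of members of $\mathcal K$ are all intervals if and only if every member of $\mathcal K$ is bounded.*

### The idea and its sources

Our construction has a parallel in the work of Adaricheva and Vilmin on the $E$-base [4]. They study a closure system through elements that are *prime in a principal ideal*, although not in the whole lattice. In a finite join-semidistributive lattice, each cover $C'\prec C$ is witnessed by an element that is prime in the ideal below $C$ (Gorbunov [8]). They use these witnesses in an induction over closed sets [4, §4]. They also repair defective closed sets by adjoining one new such element for each lower cover [4, §7].

We consider the closure system that a possibly infinite lattice in **SD** induces on a finite subset. This system need not be semidistributive, but each of its covers still has a relatively prime witness (Lemma 2). We collect these witnesses and their duals, and build a finite lattice from them.

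That last step uses doubly ordered sets, as in Urquhart [16] and Reading, Speyer and Thomas [15]. Theorem D has a short independent proof, based on a cycle in an $E$-base computed in [4].

**Conventions.** By induction, each semidistributive law extends from two elements $y,z$ to any finite nonempty family. Each law is preserved by adjoining a new least and a new greatest element.

## 2. Lattices from two orders

Let $W$ be a finite set with quasi-orders $\le_1$ and $\le_2$. Write $w\to w'$ if some $y$ satisfies $y\le_1w$ and $y\le_2w'$. Let $K(W)$ be the set of pairs $(T,R)$ of subsets of $W$ such that

$$
R=\{w': w\not\to w'\text{ for all }w\in T\},\qquad
T=\{w: w\not\to w'\text{ for all }w'\in R\}.
$$

This is the usual Galois lattice of the relation $\not\to$, ordered by inclusion of first components. Meets intersect first components, and joins intersect second components.

Part (c) below is a variant of one direction of [15, Theorem 1.2].

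**Lemma 1.**

(a) *A pair $(T,R)$ belongs to $K(W)$ if and only if both of the following hold.*

- **(K1)** *$T\cap R=\varnothing$, $T$ is a $\le_1$-down-set, and $R$ is a $\le_2$-down-set.*
- **(K2)** *For each $w\notin T$ there is $y\in R$ with $y\le_1 w$. For each $w\notin R$ there is $y\in T$ with $y\le_2w$.*

(b) *In $K(W)$, we have $(T,R)\le(T',R')$ if and only if $T\cap R'=\varnothing$.*

(c) *If $\le_1$ is antisymmetric, then $K(W)$ satisfies $\mathrm{SD}_\wedge$. If $\le_2$ is antisymmetric, then it satisfies $\mathrm{SD}_\vee$.*

*Proof.* (a) Let $(T,R)\in K(W)$. The two sets are disjoint because $\to$ is reflexive. If $y\le_1w$ and $y\to w'$, then $w\to w'$. Thus $T$ is a $\le_1$-down-set, and symmetrically $R$ is a $\le_2$-down-set. If $w\notin T$, then $w\to w'$ for some $w'\in R$. An element $y$ witnessing this arrow lies in $R$ and satisfies $y\le_1w$. The other half of (K2) is symmetric.

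Conversely, (K1) excludes arrows from $T$ to $R$. Also, $y\le_1w$ implies $w\to y$, and $y\le_2w$ implies $y\to w$. So (K2) gives the remaining two inclusions.

(b) If $T\subseteq T'$, then $T\cap R'=\varnothing$. If $w\in T\setminus T'$, then (K2) gives $y\in R'$ with $y\le_1w$, and $y\in T$ by (K1).

(c) Take $(T_i,R_i)\in K(W)$, for $i=1,2,3$, with $T_1\cap T_2=T_1\cap T_3=:T_0$. Let $(T,R_2\cap R_3)$ be the join of the last two pairs. We must show that $T_1\cap T\subseteq T_0$.

Otherwise, choose a $\le_1$-minimal element $w$ of $(T_1\cap T)\setminus T_0$. Every $y<_1w$ lies in $T_1\cap T$, hence in $T_0$, hence outside $R_2\cup R_3$. Since $w\notin T_2$ and $w\notin T_3$, condition (K2) forces $w\in R_2\cap R_3$. This contradicts $w\in T$. The second assertion is symmetric. ∎

## 3. Finite embeddability

Let $X$ be a finite set. A *certificate* on $X$ is a pair $(\mathcal F,\mathcal I)$ of families of subsets of $X$, each having $X$ as a member, that satisfies the following conditions.

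- **(J)** For each $I\in\mathcal I\setminus\{X\}$ there are $I^+\in\mathcal I$ and $f(I)\in\mathcal F$ with
$$I\subsetneq I^+,\qquad I^+\setminus I\ \subseteq\ f(I)\ \subseteq\ X\setminus I.$$
- **(M)** For each $F\in\mathcal F\setminus\{X\}$ there are $F^+\in\mathcal F$ and $g(F)\in\mathcal I$ with
$$F\subsetneq F^+,\qquad F^+\setminus F\ \subseteq\ g(F)\ \subseteq\ X\setminus F.$$

We always fix such choices. The chain $I\subsetneq I^+\subsetneq I^{++}\subsetneq\cdots$ ends at $X$. Taking its last member that omits a given element proves:

- **(J′)** If $I\in\mathcal I$ and $x\notin I$, there is $I'\in\mathcal I\setminus\{X\}$ with $I\subseteq I'$ and $x\in f(I')$.

Likewise, (M) implies the dual statement (M′).

**Lemma 2.** *Let $L$ be a lattice with $0$ and $1$, and let $v:X\to L$. For $u\in L$ put*

$$I_u=\{x:v(x)\le u\},\qquad F_u=\{x:u\le v(x)\}.$$

*Let $\mathcal I_v=\{I_u:u\in L\}$ and $\mathcal F_v=\{F_u:u\in L\}$. If $L$ satisfies $\mathrm{SD}_\vee$, then $(\mathcal F_v,\mathcal I_v)$ satisfies (J). If $L$ satisfies $\mathrm{SD}_\wedge$, then it satisfies (M).*

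*Proof.* We have $X=I_1=F_0$. Let $I\in\mathcal I_v\setminus\{X\}$, and choose a minimal member $I^+$ of $\mathcal I_v$ properly containing $I$. Put $u=\bigvee v(I)$ and $u^+=\bigvee v(I^+)$. Then $I=I_u$ and $I^+=I_{u^+}$, so $u<u^+$.

For $x\in I^+\setminus I$ we have $I\subsetneq I_{u\vee v(x)}\subseteq I^+$. By minimality the second inclusion is an equality, so $u\vee v(x)=u^+$. Put

$$p=\bigwedge v(I^+\setminus I).$$

By $\mathrm{SD}_\vee$ we have $u\vee p=u^+$, so $p\not\le u$. Hence $f(I)=F_p$ contains $I^+\setminus I$ and is disjoint from $I$. The second assertion is dual. ∎

The element $p$ is the relatively prime witness mentioned in the introduction. Indeed, if $A\subseteq I^+$ and $p\le\bigvee v(A)$, then $A\not\subseteq I$, so $p\le v(a)$ for some $a\in A$.

**Lemma 3.** *For every certificate $(\mathcal F,\mathcal I)$ on $X$ there are a semidistributive lattice $K$, with $|K|\le2^{3^{|X|}}$, and a map $h:X\to K$ such that for all nonempty $A,B\subseteq X$,*

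$$
\bigwedge h(A)\not\le\bigvee h(B)\iff
A\subseteq F\text{ and }B\subseteq I\text{ for some disjoint }F\in\mathcal F,\ I\in\mathcal I. \tag{2}
$$

*Proof.* Let $W$ be the set of disjoint pairs $(F,I)\in\mathcal F\times\mathcal I$. Then $|W|\le3^{|X|}$. Define:

- $(F',I')\le_1(F,I)$ if the pairs are equal, or if $F\subseteq F'\ne X$ and $I'=g(F')$;
- $(F',I')\le_2(F,I)$ if the pairs are equal, or if $I\subseteq I'\ne X$ and $F'=f(I')$.

Both relations are reflexive and transitive. If two distinct pairs were $\le_1$-related in both directions, we would have $F=F'$ and $I=g(F)=I'$, which is absurd. The same argument applies to $\le_2$. By Lemma 1(c), $K=K(W)$ is semidistributive, and clearly $|K|\le 2^{|W|}$.

For $x\in X$ put

$$T_x=\{(F,I)\in W:x\in F\},\qquad R_x=\{(F,I)\in W:x\in I\}.$$

Condition (K1) is immediate. If $(F,I)\notin R_x$, then (J′) gives a pair $(f(I'),I')\in T_x$ that is $\le_2(F,I)$. The other half of (K2) follows from (M′). Thus $h(x)=(T_x,R_x)$ belongs to $K$.

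The first component of $\bigwedge h(A)$ is $\bigcap_{a\in A}T_a$. The second component of $\bigvee h(B)$ is $\bigcap_{b\in B}R_b$. Now (2) is Lemma 1(b). ∎

**Proof of Theorem A.** Adjoin $0$ and $1$ to $L$. Apply Lemma 2 to the inclusion $v:X\to L$, and then apply Lemma 3.

Let $u=\bigvee A$. If $x\le u$, then every member of $\mathcal I_v$ that contains $A$ also contains $x$. So (2) gives $h(x)\le\bigvee h(A)$. If $x\not\le u$, then $F_x$ and $I_u$ are disjoint, and (2) gives $h(x)\not\le\bigvee h(A)$. The statement for meets is dual.

By (1), $h$ is an order embedding that preserves every join and meet of elements of $X$ whose value lies in $X$. Suppose that a universal sentence fails in $L$ under some assignment. Let $X$ consist of the values of all its subterms. Then the sentence also fails in $K$.

Applied to quasi-identities, this shows that the finite members generate **SD**. It also shows that distinct elements of a lattice finitely presented in **SD** are separated by a homomorphism to a finite member of **SD**. ∎

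## 4. The decision procedure

A *join rule* on $X$ is a formal inequality $x\le\bigvee A$, and a *meet rule* is a formal inequality $\bigwedge A\le x$. Here $x\in X$ is the *head*, and the nonempty set $A\subseteq X$ is the *body*. An inequality $x\le y$ counts as a rule of both kinds.

Let $\Pi$ be a set of rules. A *$\Pi$-ideal* is a subset of $X$ that contains the head of each join rule whose body it contains. A *$\Pi$-filter* is defined in the same way using meet rules. A *certificate for $\Pi$* is a certificate in which $\mathcal F$ consists of $\Pi$-filters and $\mathcal I$ consists of $\Pi$-ideals.

**Lemma 4.** *Let $p\in X$ and $\varnothing\ne B\subseteq X$. The rules $\Pi$ fail to imply $p\le\bigvee B$ in **SD** if and only if some certificate for $\Pi$ has a member $I\in\mathcal I$ with $B\subseteq I$ and $p\notin I$.*

*Proof.* Given a countermodel $v$, adjoin $0$ and $1$ and apply Lemma 2. This gives a certificate for $\Pi$, and $I=I_{\bigvee v(B)}$ has the required properties.

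Conversely, apply Lemma 3 to the given certificate. By (2), the map $h$ satisfies all rules of $\Pi$. By (J′) and (2), we have $h(p)\not\le\bigvee h(B)$. ∎

We can now use elimination, in the style of Pratt [14]. Start with all $\Pi$-ideals and all $\Pi$-filters. Repeatedly delete a set other than $X$ for which (J), respectively (M), fails in the current families.

By induction, no member of any certificate for $\Pi$ is ever deleted. The surviving families form a certificate, which is therefore the largest certificate for $\Pi$. So the condition in Lemma 4 can be tested in time $2^{O(|X|)}\operatorname{poly}(|\Pi|)$.

To decide a universal sentence, first replace each equation by two inequalities. Introduce one variable for each subterm, together with its defining rules. For example, $x=y\vee z$ becomes $x\le y\vee z$, $y\le x$ and $z\le x$.

Now consider each truth assignment to the atomic inequalities that falsifies the sentence. Since **SD** is closed under direct products, the assignment is realizable exactly when no false atom follows from the true atoms and the defining rules. This requires exponentially many of the above tests. Hence **the universal theory of SD is in EXPTIME**.

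## 5. Lower bounds

### 5.1 Games

A *game* consists of a finite set $V$ of letters and the following data:

- sets $\Delta_0,\Delta_1$ of pairs $(P,i)$, with $P\subseteq V$ and $i\in V$;
- a set $\Gamma$ of pairs $(P,E)$, with $P\subseteq V$ and $E\subseteq\{0,1\}$.

We require $|P|\ge2$ in every pair. For $S\subseteq V$ and $e\in\{0,1\}$, put

$$\sigma_eS=\{i:(P,i)\in\Delta_e\text{ for some }P\subseteq S\}.$$

The *winning* sets form the least family with this property: $S$ wins whenever there is $(P,E)\in\Gamma$ such that $P\subseteq S$ and $\sigma_eS$ wins for every $e\in E$. All other sets *lose*. If $|S|\le1$, then $S$ loses and $\sigma_eS=\varnothing$.

Letters $i,j$ *clash* if $(\{i,j\},\varnothing)\in\Gamma$. Every set containing two clashing letters wins.

**Lemma 5.** *It is EXPTIME-hard to decide whether a given set wins a given game.*

*Proof.* Every language in EXPTIME is accepted by an alternating Turing machine using polynomial space [5]. We may assume that each nonhalting configuration has two successors, numbered $0$ and $1$.

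Encode a configuration as the set of its pairs (cell position, cell content). The content of the scanned cell includes the state. Each letter of the $e$-th successor is determined by the letters of at most three consecutive cells. These local transitions give $\Delta_e$.

For each letter $i$ carrying a state, put the following pairs in $\Gamma$:

- $(\{i\},\varnothing)$ if the state is accepting;
- $(\{i\},\{0\})$ and $(\{i\},\{1\})$ if it is existential;
- $(\{i\},\{0,1\})$ if it is universal.

To ensure $|P|\ge2$, add two dummy letters to every configuration and every set $P$, and let both $\sigma_e$ reproduce them. The game has polynomial size, and a configuration wins exactly when the machine accepts from it. ∎

### 5.2 The rules of a game

Let $k$ range over $\mathbb Z/2\mathbb Z$, let $e$ range over $\{0,1\}$, and let $i$ range over $V$. Put $X=Y\cup Z$, where

$$Y=\{t_k,\ s_k^e,\ a_{k,i}^e\},\qquad Z=\{z,\ b_{k,i}\}.$$

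Thus $|X|=6|V|+7$. For $S\subseteq V$, write

$$
Z_k(S)=\{z\}\cup\{b_{k,i}:i\in S\},\qquad
\beta_k(S)=\bigvee Z_k(S),\qquad
\alpha_k^e(S)=s_k^e\wedge\bigwedge_{i\in S}a_{k,i}^e.
$$

Let $\Pi$ consist of the following rules.

- **(R1)** $a_{k,i}^e\le s_k^e\le t_{k+1}$ and $z\le b_{k,i}$.
- **(R2)** $a_{k,i}^e\wedge b_{k+1,i}\le z$.
- **(R3)** $s_k^e\le a_{k,i}^e\vee\beta_k(P)$, for $(P,i)\in\Delta_e$.
- **(R4)** $t_k\le\beta_k(P)\vee\bigvee_{e\in E}s_k^e$, for $(P,E)\in\Gamma$.
- **(R5)** $a_{k,j}^e\le\beta_k(P)$, whenever $(P,i)\in\Delta_e$ and $j$ clashes with $i$.

Rule (R5) is needed only for Theorem C.

**Proposition 6.** *The rules $\Pi$ imply $t_0\le\beta_0(S)$ in **SD** if and only if $S$ wins.*

*Proof for winning sets.* Work in any semidistributive model of $\Pi$. For every $S\subseteq V$ we claim that

$$t_{k+1}\le\beta_{k+1}(S)\ \Longrightarrow\ \alpha_k^e(S)\le z, \tag{3}$$

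$$\alpha_k^e(\sigma_eS)\le\beta_k(S)\ \Longrightarrow\ s_k^e\le\beta_k(S). \tag{4}$$

For (3), put $\alpha=\alpha_k^e(S)$. By (R1) and (R2), $\alpha\wedge b_{k+1,i}=\alpha\wedge z$ for all $i\in S$. So $\mathrm{SD}_\wedge$ gives $\alpha\wedge\beta_{k+1}(S)=\alpha\wedge z$. Since $\alpha\le t_{k+1}$, this proves (3).

For (4), put $\beta=\beta_k(S)$. By (R1) and (R3), $\beta\vee a_{k,i}^e=\beta\vee s_k^e$ for all $i\in\sigma_eS$. So $\mathrm{SD}_\vee$ gives $\beta\vee\alpha_k^e(\sigma_eS)=\beta\vee s_k^e$. This proves (4).

We now show by induction on winning sets that $t_k\le\beta_k(S)$ for both values of $k$. Suppose that $S$ wins by $(P,E)\in\Gamma$, and let $e\in E$. The induction hypothesis and (3) give $\alpha_k^e(\sigma_eS)\le z\le\beta_k(S)$. By (4), $s_k^e\le\beta_k(S)$. Then (R4) gives $t_k\le\beta_k(S)$.

*Proof for losing sets.* We construct a certificate for $\Pi$. Order $X$ by the reflexive transitive closure of (R1). Down-sets and up-sets below refer to this order, in which no element of $Y$ is comparable to an element of $Z$.

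For each losing $S$, define the up-set

$$F_k^e(S)=\{t_{k+1},s_k^e\}\cup\{a_{k,i}^e:i\in S\}\cup\bigl(Z\setminus Z_{k+1}(S)\bigr).$$

Let $\mathcal I$ consist of:

- **(I1)** all down-sets that contain $Y$ or are contained in $Y$;
- **(I2)** for each $k$ and each losing $S$, all $\Pi$-ideals $I$ such that $I\cap Z=Z_k(S)$ and $s_k^e\in I$ whenever $\sigma_eS$ wins.

Let $\mathcal F$ consist of:

- **(F1)** all up-sets that contain $Z$ or are contained in $Z$;
- **(F2)** all up-sets contained in some $F_k^e(S)$ with $S$ losing.

The sets in (I1) are $\Pi$-ideals, because each of (R3)–(R5) has its head in $Y$ and has $z$ in its body. Every member of $\mathcal F$ is a $\Pi$-filter, because it contains $z$ or contains no body of (R2). Both families have $X$ as a member.

*Step 1: adding one element.* Every principal up-set ${\uparrow}x$ belongs to $\mathcal F$. For $x\in Z$ this follows from (F1). For $x\in Y$ it follows from (F2), since sets of size at most one lose.

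Every principal down-set ${\downarrow}x$ belongs to $\mathcal I$. For $x\in Y$ this follows from (I1). For $x\in Z$, we have ${\downarrow}x=Z_k(S)$ with $|S|\le1$. This set is of type (I2), because every $P$ has at least two elements.

Consequently, (J) holds at $I\in\mathcal I$ whenever $I\cup\{x\}\in\mathcal I$ for some $x\notin I$: take $f(I)={\uparrow}x$. The dual statement holds for (M). By adding a minimal or maximal missing element of the appropriate set, we dispose of (I1), (F1), and all up-sets properly contained in some $F_k^e(S)$.

*Step 2: condition (M) at $F_k^e(S)$.* For losing $S$ and $l\in\mathbb Z/2\mathbb Z$, put

$$
J_l(S)=Z_l(S)\ \cup\bigcup_{d:\ \sigma_dS\text{ wins}}{\downarrow}s_l^d\ \cup\ 
\{a_{l,j}^d: d\in\{0,1\},\ j\text{ clashes with a letter of }\sigma_dS\}.
$$

This is a down-set, and it is closed under (R5). It contains no body of (R4), since $S$ loses.

Suppose that it contains the body of an instance of (R3), given by $(P,i)\in\Delta_d$. Then $i\in\sigma_dS$ and $a_{l,i}^d\in J_l(S)$. So either $\sigma_dS$ wins, or $i$ clashes with a letter of $\sigma_dS$, in which case $\sigma_dS$ also wins. Thus $s_l^d\in J_l(S)$.

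Hence $J_l(S)$ is a $\Pi$-ideal of type (I2). For $F=F_k^e(S)$, take $F^+=F\cup Z$ and $g(F)=J_{k+1}(S)$. Then $F^+\setminus F=Z_{k+1}(S)\subseteq g(F)$, and $g(F)\cap F=\varnothing$.

*Step 3: condition (J) for (I2).* Let $I$ be of type (I2), with parameters $k$ and $S$. By Step 1 we may assume that $Y\not\subseteq I$. Put

$$C^e=\{s_k^e\}\cup\{a_{k,i}^e:i\in\sigma_eS\}.$$

Partition $Y$ into blocks, listed in the following order. The order within each item is arbitrary.

1. The singletons $\{a_{k+1,i}^e\}$.
2. The singletons $\{s_{k+1}^e\}$.
3. The singleton $\{t_k\}$.
4. The singletons $\{a_{k,i}^e\}$ with $i\notin\sigma_eS$.
5. The blocks $C^0$ and $C^1$.
6. The singleton $\{t_{k+1}\}$.

Consider a join rule whose body lies in $Y\cup Z_k(S)$ and contains some $y\in Y$. It is an instance of (R1), or an instance of (R3) or (R4) with index $k$ and $P\subseteq S$. In each case, its head lies in the block of $y$ or in an earlier block.

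Let $C$ be the first block not contained in $I$. The preceding paragraph shows that $I^+=I\cup C$ is a $\Pi$-ideal. It is again of type (I2). If $C$ is a singleton, Step 1 applies.

Otherwise $C=C^e$ for some $e$. Since $I$ is a down-set not containing $C^e$, it omits $s_k^e$ and $t_{k+1}$. By (I2), $\sigma_eS$ loses. By (R3), $I$ omits every $a_{k,i}^e$ with $i\in\sigma_eS$. Thus

$$f(I)=C^e\cup\{t_{k+1}\}$$

is disjoint from $I$ and contains $I^+\setminus I$. It is an up-set contained in $F_k^e(\sigma_eS)$, so it belongs to $\mathcal F$.

We have constructed a certificate for $\Pi$. For losing $S$, its member $J_0(S)$ contains $Z_0(S)$ and omits $t_0$. Lemma 4 completes the proof. ∎

The rules $\Pi$ are computable from the game in polynomial time. By Lemma 5 and Proposition 6, the uniform word problem for **SD** is EXPTIME-hard. Together with Section 4 and Theorem A, this proves the first two assertions of Theorem B.

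### 5.3 Proof of Theorem C

Let $V$ consist of two dummy letters and the letters $(j,\varepsilon)$, where $0\le j<m$ and $\varepsilon\in\{0,1\}$. Then $|X|=12m+19$. For $r\in\mathbb Z/2^m\mathbb Z$, let $S_r$ consist of the dummies and the letters recording the binary digits of $r$.

Choose $\Delta_0$ so that $\sigma_0S_r=S_{r+1}$. Explicitly, a digit is flipped if all lower digits are $1$, and is kept if some lower digit is $0$. The dummies are included in every set $P$ of $\Delta_0$ and are reproduced. Let $\Delta_1=\varnothing$.

Let $\Gamma$ consist of the pairs $(\{(j,0),(j,1)\},\varnothing)$ and the pair $(P_0,\{0\})$, where $P_0$ is the set of dummies.

A set $S_r$ can win only if $S_{r+1}$ has won at an earlier stage of the inductive definition. So every $S_r$ loses. By Proposition 6, the rules $\Pi$ have a semidistributive model in which $t_0\not\le\beta_0(S_0)$.

Consider any such model, and let $k$ be the parity of $r$. By (R4), (4) and (3), in that order,

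$$
\begin{aligned}
t_k\not\le\beta_k(S_r)
&\ \Longrightarrow\ s_k^0\not\le\beta_k(S_r)\\
&\ \Longrightarrow\ \alpha_k^0(S_{r+1})\not\le\beta_k(S_r)\\
&\ \Longrightarrow\ t_{k+1}\not\le\beta_{k+1}(S_{r+1}).
\end{aligned}
$$

By induction, all these statements hold for every $r$.

For even $r$, put $u_r=\alpha_0^0(S_{r+1})$. Then $u_r\not\le\beta_0(S_r)$. If $r'\ne r$ is also even, some letter of $S_{r'+1}$ clashes with a letter of $S_{r+1}=\sigma_0S_r$. So (R5) gives $u_{r'}\le\beta_0(S_r)$.

It follows that distinct nonempty subsets of these $2^{m-1}$ elements have distinct joins. The model therefore has at least $2^{2^{m-1}}-1$ elements.

Finally, fix one such model $v:X\to L$, and consider the subset $v(X)\subseteq L$. If $K$ is semidistributive and $h:v(X)\to K$ satisfies (1), then $h\circ v$ is another such model. The bound thus applies to $K$. ∎

## 6. One law alone

We complete the proof of Theorem B. By duality it suffices to treat $\mathrm{SD}_\vee$. As in Section 4, the question is whether rules $\Pi$ on $n$ variables imply an inequality $p\le q$ between variables.

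**Membership in coNP.** Suppose that $v:X\to L$ is a join-semidistributive countermodel, with $0$ and $1$ adjoined. Fix $I^+$ and $f(I)$ as in Lemma 2.

Let $\mathcal I$ consist of the sets $I_{v(x)}$, for $x\in X$, and all their iterates under $I\mapsto I^+$. Let $\mathcal F=\{f(I):I\in\mathcal I\setminus\{X\}\}$. Each family has at most $n^2$ members.

Let $W$ be the set of disjoint pairs in $\mathcal F\times\mathcal I$. Define $\le_2$ and $h(x)=(T_x,R_x)$ as in Lemma 3. This time, let $(F',I')\le_1(F,I)$ mean simply $F'\supseteq F$.

Condition (K1) and the second half of (K2) hold as before. If $(F,I)\in W$ and $x\notin F$, then $(F,I_{v(x)})$ is a disjoint pair in $R_x$ that is $\le_1(F,I)$. This proves the first half of (K2).

So $h$ maps into $K(W)$, which satisfies $\mathrm{SD}_\vee$, and (2) holds by Lemma 1(b). As in Lemma 4, $h$ satisfies $\Pi$ and $h(p)\not\le h(q)$.

A nondeterministic algorithm can therefore guess a set $W$ of size at most $n^4$, a quasi-order $\le_1$, a partial order $\le_2$, and the pairs $h(x)$. By Lemma 1, it can verify in polynomial time that these describe a join-semidistributive countermodel.

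**Hardness.** Given a CNF formula with nonempty clauses, take one variable for each literal and two more variables $o,u$. Use the following rules:

- $y\le u$ for every variable $y$;
- $x\wedge\bar x\le o$ for each pair of complementary literals;
- $u\le\bigvee C$ for each clause $C$.

A satisfying assignment gives a model in the two-element lattice with $u\not\le o$.

Conversely, let $v$ be a join-semidistributive model with $v(u)\not\le v(o)$. Follow the chain given by (J) from $I_{v(o)}$, and let $I$ be its last member other than $X$. Then $I$ is a $\Pi$-ideal with $o\in I$ and $u\notin I$. Its complement is $f(I)$, which is a $\Pi$-filter.

The literals outside $I$ therefore meet every clause and include no complementary pair. So the formula is satisfiable. Thus the rules imply $u\le o$ exactly when the formula is unsatisfiable. ∎

## 7. Maximal sublattices

For a join-irreducible element $j$ of a finite lattice, let $j_*$ be its lower cover. For distinct join-irreducibles $j,k$, write $j\mathrel Dk$ if some $u$ satisfies

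$$j\le k\vee u\qquad\text{and}\qquad j\not\le k_*\vee u.$$

This implies $j\not\le k$. A finite lattice is bounded exactly when neither it nor its dual has a $D$-cycle [7, Corollary 2.39].

**Lemma 7.** *Let $j_1\mathrel D\cdots\mathrel Dj_r\mathrel Dj_1$ be a cycle in a finite lattice $L$, and put $\pi_i=((j_i)_*,j_i)\in L^2$. There are sublattices $M\subsetneq N\subseteq L^2$ such that $M$ contains the diagonal and is maximal in $N$, while $N\setminus M$ contains every $\pi_i$ and has no least element.*

*Proof.* If $u$ witnesses $j\mathrel Dk$, then the polynomial

$$x\longmapsto\bigl((x\vee u)\wedge j\bigr)\vee j_*$$

sends $k_*$ to $j_*$ and $k$ to $j$. Hence any sublattice of $L^2$ that contains the diagonal and one $\pi_i$ contains all of them.

Take a maximal chain of sublattices from the diagonal to $L^2$. Let $N$ be its first member containing $\pi_1$, and let $M$ be the preceding member. Then $M$ is maximal in $N$, and all $\pi_i$ lie in $N\setminus M$.

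Put $m=\bigwedge_i j_i$. Since $j_i\not\le j_{i+1}$, with indices read cyclically, we have $m\le(j_i)_*$ for every $i$. Thus $\bigwedge_i\pi_i=(m,m)\in M$.

Suppose that $N\setminus M$ has a least element $c$. Then $c\le(m,m)$. Let $s$ be the least element of $M$ above $c$, so that $c<s\le(m,m)\le\pi_1$. Put

$$M'=M\cup\{x\in N:x\ge s\}.$$

This set is closed under joins. To check meets, it suffices to consider $x\in N$ with $x\ge s$, and $y\in M$. If $x\wedge y\notin M$, then $c\le y$. Hence $s\le y$, and so $s\le x\wedge y$.

Thus $M'$ is a sublattice that contains $M$ and $\pi_1$ but omits $c$. This contradicts the maximality of $M$. ∎

**Proof of Theorem D.** Suppose that some $L\in\mathcal K$ is not bounded. Lemma 7 or its dual gives $N\in\mathcal K$ with a maximal sublattice whose complement is not an interval. The converse is [1, Theorem 7], stated in the introduction.

For the first assertion, take the semidistributive lattice $L$ of Jónsson and Nation [7, Figure 5.5]. In the notation of [4, Example 1], it consists of the following sets, ordered by inclusion:

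$$
\begin{gathered}
\varnothing,\ a,\ b,\ ab,\ ac,\ bd,\ ace,\ acf,\ abcf,\ acfg,\\
abcdf,\ acefg,\ abcdfg,\ abcdefg.
\end{gathered}
$$

Identify each letter with the least listed set containing it. The non-binary implications of the $E$-base are

$$ad\to c,\qquad bg\to d,\qquad ef\to g,\qquad bc\to f.$$

Here $d_*=b$, $g_*=f$, $f_*=c$ and $c_*=a$. Reading joins from the list gives the cycle

$$c\mathrel Dd\mathrel Dg\mathrel Df\mathrel Dc,$$

with witnesses $a,b,e,b$, respectively.

Apply Lemma 7. The lattice $N\subseteq L^2$ is semidistributive, and $N\setminus M$ has no least element. In the chain

$$(c_*,c)<(c,c)<(f_*,f),$$

the middle element lies in $M$ and the outer two lie in $N\setminus M$. So the complement is not order-convex. ∎

This example refutes Hypotheses 1 and 3 of [3], as well as Hypothesis 2 for join-semidistributive lattices. The second part of Theorem D answers Question 1 of [3] for all classes closed under sublattices and finite products.
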